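\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Nodal count of the dihedral graph]{Phase winding and the nodal
  count of the dihedral quantum graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the formula of Band, Berkolaiko and
  Smilansky for the nodal count of the dihedral quantum graph.  The
  two pendant edges act on the cycle as point potentials of opposite
  signs.  The trace of a $2\times2$ matrix then locates the $n$-th
  eigenvalue, and the winding of a phase counts the zeros.  No
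  scattering theory, interlacing theorem or a priori nodal bound is
  used.  An example shows that eigenfunctions vanishing on a whole
  edge must be excluded from the original statement.  We also give a
  separate short proof of the same authors' formula for graphs with
  disjoint cycles.
\end{abstract}

\maketitle

\section{Introduction}

Quantum graphs are the simplest spaces on which topology interferes
with Sturm's oscillation theorem.  On an interval the $n$-th
eigenfunction has $n-1$ interior zeros, and this remains true for
generic eigenfunctions on a tree \cite{PPA,Sch}.  On a graph with
$\beta$ independent cycles, the generic number of interior zeros lies
between $n-1$ and $n-1+\beta$, and the number of nodal domains lies
between $n-\beta$ and $n$; see \cite{GSW,Ber08,BK}.  The position
within these bounds is governed by a Morse index
\cite{BW,CdV,BBG}, which is seldom an explicit function of $n$.

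The dihedral graph, which arose in the study of isospectrality
\cite{BSS}, is an exception.  A formula for its nodal count in terms
of $n$ and the edge lengths was reported on numerical grounds in
\cite{BOS}.  Band, Berkolaiko and Smilansky \cite{BBS} proved it by
attaching two infinite leads to the cycle, constructing a special
family of scattering solutions, and following its zeros as they move,
split and merge.  The simplest proof known to us is a later one by
Berkolaiko \cite[Section~7]{Ber17}.  It locates the eigenvalues by
applying interlacing theorems to a sequence of surgeries on two copies
of the graph.  It then combines the general nodal bounds with the fact
that a cycle carries an even number of zeros.

The proof below works with one eigenfunction at a time and needs only
calculus.  We keep two ideas from \cite{BBS,Ber17}: the parity of the
number of zeros on the cycle, and the comparison of the spectrum with
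arithmetic progressions.  Our tools are classical, namely the transfer
matrix of the Kronig--Penney model \cite{KP} and the Pr\"ufer phase
\cite{Pru}.  What we add is the observation that the two pendant edges
shift the phase in opposite directions, which makes the nodal bounds
unnecessary.  The surgeries are replaced by writing the secular
equation (cf.\ \cite{BSS}) in a monotone form.

The rest of this section fixes notation.  Section~\ref{sec:dihedral}
contains the entire proof of the dihedral formula.
Section~\ref{sec:cycles}, which is independent of it, treats the
formula of \cite{BBS} for graphs with disjoint cycles.  The hypotheses
of the dihedral formula are discussed in section~\ref{sec:discussion}.

\subsection{Quantum graphs}

Let $\Gamma$ be a connected metric graph with finitely many edges, all
of finite length.  We consider the operator $-d^2/dx^2+V$, with $V$
real, bounded and piecewise continuous.  At a vertex $w$, functions in
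its domain are continuous and satisfy
\begin{equation}
  \label{eq:delta}
  \sum_{e\ni w}\frac{df}{dx_e}(w)=\alpha_w f(w),
  \qquad \alpha_w\in\mathbb R,
\end{equation}
where the derivatives point away from $w$.  The case $\alpha_w=0$ is
the Neumann condition.  At a Dirichlet vertex, \eqref{eq:delta} is
replaced by $f(w)=0$.  The operator is self-adjoint with discrete
spectrum $\lambda_1\le\lambda_2\le\dots$; see
\cite[Sections 1.4 and 3.1]{BK}.

\subsection{Nodal count}

Let $f_n$ be a real eigenfunction belonging to $\lambda_n$.  We write
$\mu_n$ for the number of its zeros.  A Dirichlet vertex counts as a
zero, as it does in the dihedral formula of \cite{BBS}.  We write
$\nu_n$ for the number of nodal domains, that is, of connected
components of $\{f_n\ne0\}$.  Finally, $\mmod_2(m)\in\{0,1\}$ is the
residue of $m$ modulo $2$.

\section{The exact nodal count formula of the dihedral graph}
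\label{sec:dihedral}

The dihedral graph is drawn in figure~\ref{fig:dihedral}.  Two edges
of lengths $2b$ and $2c$ join the Neumann vertices $u$ and $v$,
forming a cycle $C$ of length
\[
  L=2b+2c.
\]
An edge of length $a$, called a \emph{tail}, is attached at each of
$u$ and $v$.  The tail at $u$ ends in a Dirichlet vertex and the tail
at $v$ in a Neumann vertex.  The potential is zero.  Because of the
Dirichlet vertex all eigenvalues are positive, and we write
$\lambda_n=k_n^2$ with $k_n>0$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \draw (-3.4,0) -- node[above]{$a$} (-1.2,0);
    \draw (1.2,0) -- node[above]{$a$} (3.4,0);
    \draw (-1.2,0) to[bend left=75] node[above]{$2b$} (1.2,0);
    \draw (-1.2,0) to[bend right=50] node[below]{$2c$} (1.2,0);
    \foreach \x in {-3.4,-1.2,1.2,3.4} \fill (\x,0) circle (2pt);
    \node[left] at (-3.4,0) {$D$};
    \node[right] at (3.4,0) {$N$};
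    \node[below left] at (-1.2,0) {$u$};
    \node[below right] at (1.2,0) {$v$};
  \end{tikzpicture}
  \caption{The dihedral graph.}
  \label{fig:dihedral}
\end{figure}

\begin{thm}[{\cite[Theorem 3.3]{BBS}}]
  \label{thm:dihedral}
  Suppose that $a,b,c>0$ and that $b/c$ and $a/(b+c)$ are irrational.
  Then all eigenvalues of the dihedral graph are simple.  Whenever
  $\mu_n$ is finite,
  \begin{equation}
    \label{eq:mu}
    \mu_n=n+\mmod_2\left(\fl{\frac{b+c}{a+b+c}\,n}\right)
  \end{equation}
  and
  \begin{equation}
    \label{eq:nu}
    \nu_n=
    \begin{cases}
      n, & n\le\fl{\frac{a}{b+c}}+1,\\[4pt]
      n-1+\mmod_2\left(\fl{\frac{b+c}{a+b+c}\,n}\right),
      & n>\fl{\frac{a}{b+c}}+1.
    \end{cases}
  \end{equation}
\end{thm}

\begin{remark}
  Finiteness of $\mu_n$ is tacit in \cite{BBS}, and it is plainly
  necessary for \eqref{eq:mu}.  We state it because it does not follow
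  from the irrationality assumptions; see section~\ref{sec:vanishing}.
\end{remark}

\subsection{Outline of the proof}

Put $p=\fl{k_nL/\pi}$ and $q=\fl{2k_na/\pi}$.  Lemma~\ref{lem:index}
shows that $n=p+q+1$, and lemma~\ref{lem:winding} shows that the cycle
carries $p+\mmod_2(p)$ zeros.  The tails carry $q+1$ zeros by
inspection.  An inequality between fractions then expresses $p$ in
terms of $n$.

\subsection{Towards a proof of theorem \ref{thm:dihedral}}

An eigenfunction $f$ with eigenvalue $k^2$ equals $A\sin kt$ on the
Dirichlet tail and $B\cos kt$ on the Neumann tail, where $t$ is the
distance from the free end.  Orient $C$, and let $[f'](w)$ be the jump
at $w$ of the derivative along $C$.  Apart from continuity along $C$,
the conditions at $u$ and $v$ read
\begin{equation}
  \label{eq:matching}
  \begin{aligned}
    f(u)&=A\sin ka, &\qquad [f'](u)&=Ak\cos ka,\\
    f(v)&=B\cos ka, &\qquad [f'](v)&=-Bk\sin ka.
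  \end{aligned}
\end{equation}
In particular, $f|_C$ determines $A$ and $B$, and hence $f$.  If
$\sin 2ka\ne0$, we can eliminate $A$ and $B$ and obtain an equivalent
problem on the cycle alone:
\begin{equation}
  \label{eq:jump}
  [f'](w)=k s_w f(w)\quad(w=u,v),
  \qquad s_u=\cot ka,\quad s_v=-\tan ka.
\end{equation}
Note that $s_us_v=-1$ and $s_u+s_v=2\cot 2ka$.

\begin{lem}
  \label{lem:index}
  Every eigenvalue is simple, neither $k_nL/\pi$ nor $2k_na/\pi$ is an
  integer, and
  \[
    n=\fl{k_nL/\pi}+\fl{2k_na/\pi}+1 .
  \]
\end{lem}

\begin{proof}
  Let $K$ be the set of $k>0$ at which $\sin 2ka$ or $\sin kL$
  vanishes.  They never vanish together, since $2a/L$ is irrational.

  If $\sin 2ka=0$, then by \eqref{eq:matching} $f$ vanishes at one of
  $u,v$, and $f'$ has no jump at the other.  So $f|_C$ is a sinusoid
  vanishing at both ends of an interval of length $L$.  As
  $\sin kL\ne0$, it is zero, and $k^2$ is not an eigenvalue.

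  If $\sin 2ka\neq0$, eigenfunctions correspond to fixed vectors of the
  matrix that carries $(f,f'/k)^T$ once around $C$,
  \[
    M=J_uR(2kc)J_vR(2kb),\qquad
    R(x)=\begin{pmatrix}\cos x&\sin x\\-\sin x&\cos x\end{pmatrix},
    \quad
    J_w=\begin{pmatrix}1&0\\ s_w&1\end{pmatrix}.
  \]
  Since $\det M=1$, a nonzero fixed vector exists exactly when
  $\tr M=2$.  With $h=\sin 2kb\,\sin 2kc$ we have
  $\tr M=2\cos kL+(s_u+s_v)\sin kL+s_us_vh$, so the condition is
  \begin{equation}
    \label{eq:secular}
    2\cot 2ka\,\sin kL=2-2\cos kL+h .
  \end{equation}
  The right-hand side is nonzero when $\sin kL=0$.  Indeed, if
  $\cos kL=-1$ it is at least $3$.  If $\cos kL=1$ it equals $h$, and
  $h=0$ would make both $2kb$ and $2kc$ multiples of $\pi$, although
  $b/c$ is irrational.  Thus no $k_n$ lies in $K$.

  A double eigenvalue would make both $M$ and its conjugate
  $J_vR(2kb)J_uR(2kc)$ equal to the identity.  Their upper right
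  entries are $\sin kL+s_vh$ and $\sin kL+s_uh$.  These cannot both
  vanish, because $s_u\ne s_v$ and $\sin kL\ne0$.  So the spectrum is
  simple.

  Dividing \eqref{eq:secular} by $\sin kL$, we see that the $k_n$ are
  the zeros in $(0,\infty)\setminus K$ of
  \[
    F(k)=2\tan\frac{kL}{2}-2\cot 2ka+\frac{h}{\sin kL}.
  \]
  The first two terms have positive derivatives, and the derivative of
  the third is
  \[
    \frac{2b\sin^2 2kc+2c\sin^2 2kb}{\sin^2 kL}\ge0 .
  \]
  Moreover, $F$ has a pole at every point of $K\cup\{0\}$.  At $0$ and
  at the other zeros of $\sin 2ka$ only the cotangent is unbounded,
  and at the positive zeros of $\sin kL$ the right-hand side of
  \eqref{eq:secular} is nonzero.  Hence $F$ increases from $-\infty$
  to $+\infty$ on each component of $(0,\infty)\setminus K$.  It
  follows that $k_n$ lies in the $n$-th component, so exactly $n-1$
  points of $K$ lie below it.  This is the stated formula.
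\end{proof}

\begin{lem}
  \label{lem:winding}
  The number $Z$ of zeros of $f_n$ on $C$ is even, and
  $|Z-k_nL/\pi|<1$.
\end{lem}

\begin{proof}
  Write $f=f_n$ and $k=k_n$.  By lemma~\ref{lem:index}, conditions
  \eqref{eq:jump} apply.  The vector $(f,f'/k)$ is transported along
  $C$ by invertible matrices, so it never vanishes.  Write it as
  $r(\sin\theta,\cos\theta)$ with $r>0$.  Along the edges, $\theta'=k$.

  At a vertex $w$ with $f(w)=0$ the phase $\theta$ does not jump.  If
  $f(w)\ne0$, then $\sin\theta$ keeps its sign while $\cot\theta$
  changes by $s_w$.  We therefore let $\theta$ jump within its
  interval $(j\pi,(j+1)\pi)$, and the jump has the sign of $-s_w$.
  The two jumps $\varepsilon_u,\varepsilon_v$ thus lie in $(-\pi,\pi)$,
  and $\varepsilon_u\varepsilon_v\le0$ because $s_us_v<0$.  Hence
  \[
    |\varepsilon_u+\varepsilon_v|<\pi .
  \]
  In one turn around $C$ the phase gains
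  $kL+\varepsilon_u+\varepsilon_v$, which must equal $2\pi m$ for an
  integer $m$.  It passes a multiple of $\pi$ exactly at the zeros of
  $f$, and always upwards.  So $Z=2m$ and $|\pi Z-kL|<\pi$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:dihedral}]
  Let $p=\fl{k_nL/\pi}$ and $q=\fl{2k_na/\pi}$.  By
  lemma~\ref{lem:index} we have $n=p+q+1$ and
  \[
    \frac{p}{b+c}<\frac{2k_n}{\pi}<\frac{q+1}{a},
    \qquad
    \frac{q}{a}<\frac{2k_n}{\pi}<\frac{p+1}{b+c}.
  \]
  Adding the numerators and the denominators of two such fractions
  gives a number strictly between them.  For the outer fractions of
  either chain this number is $n/(a+b+c)$.  Therefore
  \[
    \frac{p}{b+c}<\frac{n}{a+b+c}<\frac{p+1}{b+c},
    \qquad\text{that is,}\qquad
    p=\fl{\frac{b+c}{a+b+c}\,n}.
  \]

  By lemma~\ref{lem:winding}, $Z$ is the even one of $p$ and $p+1$, so
  $Z=p+\mmod_2(p)$.  Since $\mu_n$ is finite, $AB\ne0$, and by
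  \eqref{eq:matching} $f_n$ does not vanish at $u$ or $v$.  Its zeros
  on the tails are at $t=j\pi/(2k_n)$, $j=0,\dots,q$, on the Dirichlet
  tail for even $j$ and on the Neumann tail for odd $j$.  Hence
  \[
    \mu_n=q+1+Z=n+\mmod_2(p),
  \]
  which is \eqref{eq:mu}.

  Now cut the graph at its $\mu_n-1$ interior zeros.  Each cut adds
  one component, except the first cut made on $C$.  So $\nu_n=\mu_n$
  if $Z=0$, and $\nu_n=\mu_n-1$ otherwise.  Finally, $Z=0$ means
  $p=0$, that is, $n<\frac{a}{b+c}+1$.  Since $a/(b+c)$ is not an
  integer, this gives \eqref{eq:nu}.
\end{proof}

\section{Zeros on graphs with disjoint cycles}
\label{sec:cycles}

The other exact formula of \cite{BBS} was proved there from the nodal
bounds, by repeated cutting and interlacing.  It can instead be read
off from one finite-dimensional quadratic form.  The method is adapted
from work on discrete graphs \cite{Fie,CdV,BDF,BBG}.  The splitting of
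$\mu_n-(n-1)$ into Morse indices attached to the individual cycles
appears in \cite{ABB,BBG}.

\begin{thm}[{\cite[Theorems 4.1 and 4.2]{BBS}}]
  \label{thm:cycles}
  Suppose that the cycles $C_1,\dots,C_\beta$ of $\Gamma$ are pairwise
  disjoint, that $\lambda_n$ is simple, and that $f_n$ vanishes at no
  vertex.  Let $N_j$ be the number of eigenvalues not exceeding
  $\lambda_n$ of the graph in which the edges of $C_j$ are deleted and
  its vertices are made Dirichlet.  Then
  \[
    \mu_n=n-1+\sum_{j=1}^{\beta}\mmod_2(n-1+N_j).
  \]
\end{thm}

\begin{proof}
  Write $f=f_n$.  On real continuous functions that are $H^1$ on every
  edge, consider
  \[
    Q[\phi]=\int_\Gamma\left(\phi'^2+(V-\lambda_n)\phi^2\right)dx
    +\sum_w\alpha_w\phi(w)^2 .
  \]
  By the minimax principle, the index of $Q$ (the largest dimension of
  a negative definite subspace) is $n-1$.  Its kernel is spanned by
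  $f$.  Likewise, $N_j$ is the index plus the nullity of $Q$ on the
  functions vanishing on $C_j$.

  The zeros of $f$ are simple and finite in number.  Away from them,
  insert Neumann vertices of degree two so that every edge has
  distinct ends, contains at most one zero, and is so short that $Q$
  is positive definite on functions supported in it.  Then $\phi$
  splits uniquely as $\phi_0+\psi$, where $\phi_0$ vanishes at all
  vertices and $\psi$ solves the eigenvalue equation on each edge.
  Integration by parts gives $Q[\phi]=Q[\phi_0]+Q[\psi]$.  If $\phi$
  vanishes on $C_j$, so do both parts.  The positive definite part
  $\phi_0$ can therefore be discarded.

  Describe $\psi$ by the numbers $g(w)=\psi(w)/f(w)$.  Orient the
  edges, consistently along each cycle.  For an edge $e$ from $e^-$ to
  $e^+$, let $y_e$ be the solution on $e$ with $y_e(e^-)=0$ and
  $y_e'(e^-)=1$.  It has no other zero because $e$ is short.  We claim
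  that
  \begin{equation}
    \label{eq:diag}
    Q[\psi]=\sum_e\omega_e\xi_e^2,\qquad
    \xi_e=g(e^+)-g(e^-),\quad
    \omega_e=\frac{f(e^-)f(e^+)}{y_e(e^+)}.
  \end{equation}
  Indeed, integration by parts shows that the mixed term contributed
  by $e$ to $Q[\psi]$ is $-2\psi(e^-)\psi(e^+)/y_e(e^+)$.  So the two
  sides differ by a diagonal form in $g$.  Both have $g\equiv1$ in
  their kernel, so the difference is zero.  Note that $\omega_e<0$
  exactly when $e$ contains a zero of $f$.

  The variables $\xi_e$ determine $g$ up to a constant, and their only
  constraints are $\sum_{e\in C_j}\xi_e=0$ for each $j$.  In these
  variables \eqref{eq:diag} is nondegenerate.  It is the direct sum of
  one form $Q_j$ for each cycle and one term $\omega_e\xi_e^2$ for
  each remaining edge.  Let $z_j$ be the number of zeros on $C_j$.
  Restriction to a hyperplane lowers the index by at most one, so
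  $Q_j$ has index $z_j-\sigma_j$ with $\sigma_j\in\{0,1\}$.  Requiring
  $g=0$ on $C_j$ fixes the constant and deletes the summand $Q_j$.
  Therefore
  \[
    n-1=\mu_n-\sum_j\sigma_j,\qquad N_j=n-1-(z_j-\sigma_j).
  \]
  As $f$ changes sign at each zero, $z_j$ is even.  The second
  identity gives $\sigma_j=\mmod_2(n-1+N_j)$, and the first completes
  the proof.
\end{proof}

\begin{remark}
  Dirichlet vertices of degree one may be allowed, provided they are
  left out of $\mu_n$.  Such a vertex carries no variable $g$, and the
  short edge ending there has no mixed term and no interior zero.  It
  is simply omitted from \eqref{eq:diag}.
\end{remark}

\section{A discussion}
\label{sec:discussion}

\subsection{Eigenfunctions that vanish on a tail}
\label{sec:vanishing}

In theorem~\ref{thm:dihedral}, $\mu_n$ is infinite exactly when
$AB=0$, and this can happen.  Take
\[
  k=1,\qquad c=1,\qquad b=1+\frac{\pi}{2},\qquad \tan a=2\cot2 .
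\]
Parametrize $C$ by $x\in[-2,2+\pi]$, with $u$ at $0$ and $v$ at the two
ends, and let $f=\sin x$ on $C$.  Then $f(v)=-\sin2$ and
$[f'](v)=2\cos2$, so \eqref{eq:matching} holds with $A=0$ and
$B=-\sin 2/\cos a$.  The ratio $b/c$ is irrational.  The possible
values of $a$ form a progression with step $\pi$, and at most one of
them is a rational multiple of $b+c=2+\pi/2$.  Adding $\pi$ to $a$
raises $n$ by two, by lemma~\ref{lem:index}, but adds only one nodal
domain.  So for large $a$ formula \eqref{eq:nu} fails along with
\eqref{eq:mu}.

Such cases are rare.  If $AB=0$, then $f|_C$ is a multiple of
$\sin kx$, with $x$ the signed distance from one vertex.  Continuity at
the other vertex forces $\sin2kb+\sin2kc=0$.  For fixed $b,c$ this
leaves countably many $k$, and by \eqref{eq:secular} countably many
$a$.  For every other admissible $a$, both formulas hold for all $n$.
Moreover, lemmas \ref{lem:index} and \ref{lem:winding} have no
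exceptions.  Hence \eqref{eq:mu} holds for all admissible lengths and
all $n$ if a vanishing tail is assigned the zeros of its profile,
$\sin k_nt$ or $\cos k_nt$.

\subsection{Commensurate lengths}

In \cite{Ber17} the count of zeros is stated for arbitrary lengths,
assuming that $\lambda_n$ is simple and $f_n(u)f_n(v)\neq0$.  This
version follows from theorem~\ref{thm:dihedral}.  A simple eigenvalue
and its eigenfunction depend continuously on the edge lengths
\cite[Section 3.1]{BK}, so under these assumptions $\mu_n$ is locally
constant in $(a,b,c)$.  Approximate the lengths by admissible ones so
that $(b+c)/(a+b+c)$ converges from above.  Since the floor function is
continuous from the right, \eqref{eq:mu} passes to the limit.

\end{document}
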